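\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Dimensions of tight spans via matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Develin proved that the tight span of a generic metric on $n$ points has dimension at least $\lceil \frac{n}{3}\rceil$ and at most $\lfloor \frac{n}{2}\rfloor$, and that neither bound can be improved. We give a short, self-contained proof. The lower bound comes from perturbing a point of least coordinate sum, and a pigeonhole argument shows that one family of metrics attains every dimension in the range.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 2$ and a metric $d$ on $[n]=\{1,\ldots,n\}$, with $d_{ij}>0$ for $i\ne j$. Consider the polyhedra
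\[
Q_d=\{x\in\RR^n \mid x_i+x_j\ge d_{ij}\text{ for all } i\ne j\}
\quad\text{and}\quad
P_d=Q_d\cap\RR_{\ge 0}^n .
\]
The bounded faces of $P_d$ form a complex $T_d$, the \emph{tight span} of $d$, which goes back to Isbell~\cite{Isb} and Dress~\cite{Dress}. Its dimension is called the \emph{combinatorial dimension} of $d$.

Sturmfels and Yu~\cite{SY} studied $T_d$ through the hypersimplex
\[
\Delta(n,2)=\operatorname{conv}\{e_i+e_j \mid i\ne j\}.
\]
If each vertex $e_i+e_j$ is raised to height $d_{ij}$, the upper faces of the convex hull project to a subdivision $\Delta_d$ of $\Delta(n,2)$.

\begin{defn}[\cite{SY}]
We call $d$ \emph{generic} when all cells of $\Delta_d$ are simplices.
\end{defn}

For $n\le 3$ every metric is generic and $T_d$ is a segment or a tripod, so it has dimension one. Generic metrics on four or five points have dimension two~\cite{Dress}, while on six points both two and three occur~\cite{SY}. Develin found the answer for all $n$.

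\begin{thm}[Develin~\cite{Dev}]\label{main}
Every generic metric $d$ on $n\ge 2$ points satisfies
\[
\left\lceil \frac{n}{3}\right\rceil\le \dim T_d\le\left\lfloor \frac{n}{2}\right\rfloor .
\]
Each integer in this range, and in particular each of the two bounds, is the combinatorial dimension of a generic metric on $n$ points.
\end{thm}

The proof in~\cite{Dev} first develops a theory of optimal fractional matchings, their uniqueness, and the even tours in their supports. It then shows that the lower bound is attained when $3$ divides $n$, by an edge count and a case analysis of exchanges. The other residues and the intermediate dimensions are indicated there without details. Herrmann and Joswig~\cite{HJ} build on Develin's results to bound the face numbers of $T_d$, and they also construct extremal metrics.

Our proof uses only ordinary matchings and basic facts about polyhedra. It is shorter because of two steps. A single perturbation produces the large matching needed for the lower bound, with no structure theory for optimal solutions. A single chain of inequalities replaces the edge count and the case analysis, and it covers all $n$ and all dimensions at once.

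Several ingredients are borrowed. The examples are Develin's, as is the suggestion to mix pairs with triples. The minimization in Theorem~\ref{bounds} is the linear programming dual of his fractional $1$-matching problem, and he too obtains a large face from a small edge cover. Equality graphs and their link with dimension are due to Dress~\cite{Dress}; see~\cite[Section~4]{DL} for an exposition. The two propositions of Section~\ref{sec:match} are variants of Dress's matching criterion for dimension (compare also~\cite[Section~2.5]{HK}), and we prove them directly. Augmenting paths and the adjustment of dual variables are standard tools of matching theory, familiar from the Hungarian method~\cite{Kuhn}.

\section{Matchings}\label{sec:match}

We begin by attaching a graph to each point of $Q_d$.

\begin{defn}
The \emph{equality graph} $G(x)$ of $x\in Q_d$ has vertex set $[n]$, and its edges are the pairs $ij$ with $i\ne j$ and $x_i+x_j=d_{ij}$. A \emph{matching} is a set of pairwise disjoint edges.
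\end{defn}

The hypersimplex lies in the hyperplane $\sum z_i=2$, which misses the origin. On this hyperplane every affine function has the form $z\mapsto x\cdot z$, and affine independence is the same as linear independence. The function $x\cdot z$ lies on or above all the raised vertices exactly when $x\in Q_d$, and it then touches those indexed by the edges of $G(x)$. Hence $d$ is generic if and only if
\begin{equation}\label{gen}
\text{for each $x\in Q_d$, the vectors $e_i+e_j$, $ij\in G(x)$, are linearly independent.}
\end{equation}

The next two propositions pass from faces to matchings and back.

\begin{prop}\label{tomatching}
If $T_d$ has a face of dimension $k$, then some equality graph contains a matching with $k$ edges.
\end{prop}

\begin{proof}
Take $x$ in the relative interior of such a face $F$. Then $F$ consists of the points of $P_d$ at which all the inequalities tight at $x$ are tight. If $i$ is isolated in $G(x)$, then $x_i=0$, since otherwise $F$ would contain the ray $x+te_i$, $t\ge 0$. So for $y\in F$, the vector $v=y-x$ vanishes at the isolated vertices and satisfies $v_i=-v_j$ on each edge $ij$ of $G(x)$. It is therefore determined by one coordinate from each component that has an edge. Thus there are at least $k$ such components, and we take an edge from each of $k$ of them.
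\end{proof}

\begin{prop}\label{toface}
Let $d$ be generic and $x\in Q_d$. If $G(x)$ has no isolated vertex and contains a matching $M$ with $k\ge 2$ edges, then $\dim T_d\ge k$.
\end{prop}

\begin{proof}
Add to $M$ one edge of $G(x)$ at each of the $n-2k$ unmatched vertices. This gives a set $H$ of at most $n-k$ edges covering $[n]$. Put
\[
F=\{y\in Q_d \mid y_i+y_j=d_{ij}\text{ for all } ij\in H\}.
\]
Let $y\in F$ and $h\in[n]$. Since $k\ge2$, some edge $ij\in M$ avoids $h$, and
\[
2y_h=(y_h+y_i)+(y_h+y_j)-(y_i+y_j)\ge d_{hi}+d_{hj}-d_{ij}\ge 0 .
\]
So $F$ lies in $P_d$ and is a face of it. It is bounded, because each coordinate is nonnegative and occurs in one of the equations indexed by $H$.

By~\eqref{gen}, there is a vector $v$ such that $v_i+v_j$ is $0$ on the edges of $H$ and $1$ on the other edges of $G(x)$. For small $\epsilon>0$, the point $x+\epsilon v$ lies in $Q_d$ and its equality graph is exactly $H$. Near this point $F$ is cut out by its $|H|$ equations alone, so $\dim F\ge n-|H|\ge k$.
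\end{proof}

\section{Dimension bounds and examples}

We now prove Theorem~\ref{main}, treating the bounds first and the examples second. For $n\le 3$ both bounds equal one, which is the dimension of a segment or a tripod, so we assume from here on that $n\ge 4$.

\begin{thm}\label{bounds}
If $d$ is generic, then $\frac n3\le \dim T_d\le \frac n2$.
\end{thm}

\begin{proof}
A matching has at most $\frac n2$ edges, so Proposition~\ref{tomatching} gives the upper bound.

Adding the inequalities that define $Q_d$ shows that $\sum x_i$ is bounded below on this polyhedron. Let $x\in Q_d$ minimize it. Then $G(x)$ has no isolated vertex, as the coordinate of such a vertex could be lowered. Let $M$ be a matching of maximum size in $G(x)$, and let $S$ be the set of unmatched vertices. No edge of $G(x)$ has both ends in $S$.

For $ij\in M$, no two edges of $G(x)$ between $\{i,j\}$ and $S$ are disjoint, or they could replace $ij$ and enlarge $M$. These edges contain no triangle, so they all pass through one vertex, which may lie in $S$. Choosing such a vertex for each $ij\in M$ gives a set $C$, with $|C|\le |M|$, that meets every edge of $G(x)$ meeting $S$.

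Let $v=\mathbf 1_C-\mathbf 1_S$ be the difference of the indicator vectors. An edge $ab$ of $G(x)$ has at most one end in $S$, and if it has one, then it has an end in $C$. Thus $v_a+v_b\ge 0$, and so $x+\epsilon v\in Q_d$ for small $\epsilon>0$. The minimality of $x$ now gives $|C|-|S|=\sum v_i\ge 0$. Therefore
\[
n=2|M|+|S|\le 2|M|+|C|\le 3|M| .
\]
In particular $|M|\ge 2$, and Proposition~\ref{toface} yields $\dim T_d\ge |M|\ge\frac n3$.
\end{proof}

It remains to attain a given integer $k$ with $\frac n3\le k\le \frac n2$. Partition $[n]$ into $k$ \emph{blocks}, namely $n-2k$ triples and $3k-n$ pairs.

\begin{prop}\label{examples}
Set $d_{ij}=2$ for distinct $i,j$ in the same block. Choose the distances between points of different blocks in the open interval $(1,2)$, so that they and the number $1$ are linearly independent over $\QQ$. Then $d$ is a generic metric and $\dim T_d=k$.
\end{prop}

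\begin{proof}
The triangle inequality holds because all distances lie in $(1,2]$. To check~\eqref{gen}, let $x\in Q_d$ and suppose that $\sum_{ij\in G(x)}c_{ij}(e_i+e_j)=0$. As the vectors are integral, it suffices to consider rational $c_{ij}$. Taking the inner product with $x$ gives $\sum c_{ij}d_{ij}=0$, so $c_{ij}=0$ whenever $i$ and $j$ lie in different blocks. The pairs inside blocks form disjoint edges and triangles, whose vectors $e_i+e_j$ are linearly independent. Hence all $c_{ij}$ vanish, and $d$ is generic.

The equality graph of $(1,\ldots,1)$ consists of these $k\ge 2$ edges and triangles, so $\dim T_d\ge k$ by Proposition~\ref{toface}.

If $\dim T_d>k$, then by Proposition~\ref{tomatching} some $G(x)$ has $k+1$ disjoint edges. On each of them, mark an end at which $x$ is no larger than at the other end. Two marked vertices $i$ and $j$ lie in the same block. Writing $ii'$ and $jj'$ for their edges, we have
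\[
2=d_{ij}\le x_i+x_j\le \frac{d_{ii'}}{2}+\frac{d_{jj'}}{2}\le 2 .
\]
This forces $d_{ii'}=d_{jj'}=2$, so the four distinct points $i,i',j,j'$ lie in one block. But no block has more than three points.
\end{proof}

Theorem~\ref{bounds} and Proposition~\ref{examples} together prove Theorem~\ref{main}.

\end{document}
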